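\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\renewcommand{\proofname}{\normalfont\bfseries Proof}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\fz}{\mathfrak Z}

\title{Twist Positivity by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jaffe's theorem that bosonic oscillators, and bosonic
fields on a torus with a cutoff interaction, have positive twisted partition
functions and Feynman-Kac representations by twisted paths. We solve the linear
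equation
\[
dX=-\omega X\,dt+dW\;,\qquad X(\beta)=RX(0)\;,
\]
where $R$ is the twist, and use the noise as the variable of integration in the
twisted trace. The free partition function is the inverse Jacobian of this
substitution, and the Feynman-Kac measure is the law of $X$. One argument covers
quantum mechanics, complex fields, and real fields. The zero-mass limit holds
path by path, for fields under a weaker condition on the twist than in the
original theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $H$ be a Hamiltonian with a trace-class heat kernel, and let $U$ be a
unitary symmetry of $H$. Inserting $U^*$ in the Gibbs trace gives
\begin{equation}\label{gibbs}
\fz=\Tr\big(U^*e^{-\beta H}\big)\;,\qquad
\langle\;\cdot\;\rangle=\fz^{-1}\Tr\big(U^*\;\cdot\;e^{-\beta H}\big)\;.
\end{equation}
Following Jaffe \cite{J}, one speaks of \emph{twist positivity} when $\fz>0$ for
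every $\beta>0$. A probability measure on paths \emph{represents}
$\langle\,\cdot\,\rangle$ if its moments are the expectations of time-ordered
products of coordinates.

The systems of \cite{J} are built from an $n$-component complex field $\varphi$
on a torus $\T^s$, with free Hamiltonian $H_0$ of mass $m>0$. The case $s=0$ is
quantum mechanics on $\C^n$. Given weights $\Omega_j$, an angle $\theta$, and
$\tau\in\T^s$, the twist $U$ fixes the free vacuum and acts by
\[
U\varphi_j(x)U^*=e^{i\Omega_j\theta}\varphi_j(x-\tau)\;.
\]
The Hamiltonian is
\begin{equation}\label{ham}
H=H_0+V\;,\qquad V(\varphi)=\int_{\T^s}v(\varphi_\chi(x))\,dx\;.
\end{equation}
Here $v$ is a real, twist-invariant polynomial that is bounded below, and
$\varphi_\chi$ is $\varphi$ with its Fourier coefficients multiplied by a rapidly
decreasing cutoff $\chi(k)$. For $k$ in the lattice dual to $\T^s$, put
$\gamma_j(k)=\exp\big(-\beta\sqrt{k^2+m^2}+ik\tau+i\Omega_j\theta\big)$.
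We collect the main result of \cite{J} in one statement.\footnote{It comprises
Theorems III.1 and VI.4, Propositions II.1, III.3, V.4, V.5.a, VI.1, VI.6 and
VI.7, and Corollary VI.5 of \cite{J}, together with the versions for real fields.
We do not revisit the side topics of that paper, such as normal ordering,
complex periods, and the estimates for singular twists.}

\begin{theorem}\label{main}
Let $m,\beta>0$, and let $\tau,\theta$ be arbitrary.
\begin{itemize}
\item[\rm a.] For $H=H_0$ the partition function is
$\fz_0=\prod_{j,k}|1-\gamma_j(k)|^{-2}>0$. The functional
$\langle\,\cdot\,\rangle$ is represented by a centered Gaussian measure $d\mu$ on
random fields with
\begin{equation}\label{twist}
\Phi_j(x,t+\beta)=e^{i\Omega_j\theta}\,\Phi_j(x-\tau,t)\;.
\end{equation}
\item[\rm b.] The free pair correlation function
$\langle(\overline\varphi_j(x,t)\varphi_{j'}(x',t'))_+\rangle$ is the kernel of
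$(-\Delta_{\tau,\theta}+m^2)^{-1}$. Here $\Delta_{\tau,\theta}$ is the Laplacian
on $\T^s\times[0,\beta]$ with the complex conjugate of \eqref{twist} as boundary
condition.
\item[\rm c.] For $H=H_0+V$ we have
$\fz=\fz_0\int e^{-\int_0^\beta V(\Phi(\cdot,t))dt}\,d\mu>0$, and
$\langle\,\cdot\,\rangle$ is represented by
\[
d\mu^V=(\fz_0/\fz)\,e^{-\int_0^\beta V(\Phi(\cdot,t))dt}\,d\mu\;.
\]
\item[\rm d.] Suppose that $e^{i\Omega_j\theta}\ne1$ for all $j$. As $m\to0$, the
operator in {\rm b} converges in norm, $\fz$ has a finite positive limit, and
$d\mu^V$ converges weakly, along with all its moments.
\end{itemize}
Parts {\rm a}--{\rm c} also hold for real fields, with $\theta=0$ and
$\fz_0=\prod_{j,k}|1-\gamma_j(k)|^{-1}$.
\end{theorem}

The proof in \cite{J} starts with operators and arrives at a measure. It sums
$\fz_0$ over occupation numbers, obtains a Gaussian recursion by moving creation
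and annihilation operators around the trace, and computes the Fourier series of
the pair correlation function to see that it is positive. It then constructs the
measure on the dual of a nuclear space, and adds the interaction by following the
eigenvalues of the Trotter approximants. Grandjean, Jaffe, and Tyson \cite{GJT}
carried the operator method over to general symmetries of free fields.

We start instead with a formula for the random path. One linear substitution
turns the twisted trace into an expectation over this path (\S\ref{gaussian}).
That gives at once the value and the sign of $\fz_0$, the measure, and its
Gaussian character. The covariance takes one integration by parts, so we never
compute a correlation function. In \S\ref{nongaussian} we add $V$ while leaving a
short time interval free of interaction; strong convergence of the Trotter
formula is then enough. In \S\ref{fields} we read off Theorem~\ref{main}. This
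includes interacting fields and unbounded insertions, for which \cite{J} omits
the details.

The ingredients have a history. The untwisted representation is due to
H{\o}egh-Krohn \cite{HK}; see also \cite{KL}. With finitely many coordinates, the
sign of $\fz$ alone can be read from the familiar positivity of the heat kernel.
The linear Langevin equation with periodic boundary condition defines the
periodic Ornstein-Uhlenbeck process \cite{Kw,RT}, and Norris \cite{No} studied
Ornstein-Uhlenbeck processes on a circle with holonomy. Taking the noise as the
variable of integration is the linear case of the Nicolai map \cite{Ni,PS}. In
discrete time the same variables occur in trace formulas for noisy maps
\cite[\S3]{CDMV}. Our contribution is to show that this substitution, with the
twist as boundary condition, yields the whole theorem.

\section{Oscillators with an Orthogonal Twist}\label{setting}

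\subsection{Coordinates and Hamiltonians}

Consider a finite or infinite sequence of modes $\alpha$. Each has a coordinate
$q_\alpha\in\R^{d_\alpha}$ with $d_\alpha\in\{1,2\}$, a frequency
$\omega_\alpha>0$, and an orthogonal map $R_\alpha$ of $\R^{d_\alpha}$. Assume
that $\sum_\alpha e^{-t\omega_\alpha}<\infty$ for all $t>0$; in particular
$\inf\omega_\alpha>0$. We write $\omega$ and $R$ for the maps that act mode by
mode. Fix numbers $w_\alpha>0$ with finite sum, and let $Q$ be the Banach space of
sequences $q$ with
\[
\|q\|=\sum\nolimits_\alpha w_\alpha|q_\alpha|<\infty\;.
\]
Let $\nu$ be the product of the centered Gaussian measures with covariances
$1/(2\omega_\alpha)$. By Minkowski's inequality, $\|q\|$ has finite moments of
every order under $\nu$. On $L^2(Q,\nu)$ define
\[
H_0=\sum\nolimits_\alpha\Big(-\tfrac12\Delta_\alpha
+\omega_\alpha\,q_\alpha\cdot\nabla_\alpha\Big)\;,\qquad (Uf)(q)=f(Rq)\;.
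\]
This is the ground-state representation of independent oscillators \cite{GJ,S}.
Hermite polynomials diagonalize $H_0$, and
$\Tr e^{-tH_0}=\prod_\alpha(1-e^{-t\omega_\alpha})^{-d_\alpha}<\infty$.

An \emph{observable} is a continuous function on $Q$ whose modulus is bounded by
a polynomial in $\|q\|$. It acts by multiplication. Let $V$ be a real observable
that is bounded below, and let $H=H_0+V$ be the form sum. It is densely defined,
as both form domains contain the Hermite polynomials. It is the closure of the
operator sum whenever that sum is essentially self-adjoint. Since
$H\ge H_0+\inf V$, the minimax principle shows that $e^{-tH}$ is trace class.

\subsection{Three Standard Facts}

\noindent\textbf{Mehler's formula} \cite{GJ,S}. For finitely many modes,
\begin{equation}\label{mehler}
(e^{-tH_0}f)(q)=\int\rho_t(q'-e^{-t\omega}q)\,f(q')\,dq'\;,
\end{equation}
where $\rho_t$ is the centered Gaussian density with covariance
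$\int_0^te^{-2u\omega}du$.

\medskip
\noindent\textbf{Trotter's formula} \cite{Ka}. If $H$ is the densely defined form
sum of non-negative self-adjoint operators $H_0$ and $V$, then
$(e^{-tV/N}e^{-tH_0/N})^N\to e^{-tH}$ strongly as $N\to\infty$.

\medskip
\noindent\textbf{Strong limits in a trace.} If bounded operators $A_N$ converge
strongly to $A$, and $K$ is trace class or Hilbert-Schmidt, then $A_NK\to AK$ in
the corresponding norm. (Approximate $K$ by operators of finite rank.) By
cyclicity of the trace, we have the following rule.
\begin{itemize}
\item[(S)] \emph{In the trace of a product with one fixed trace-class factor, one
may pass to strong limits in all the other factors.}
\end{itemize}

\section{The Twisted Path and the Gaussian Trace}\label{gaussian}

\subsection{The Path and its Covariance}

Let $W_\alpha$ be independent standard Brownian motions in $\R^{d_\alpha}$, with
expectation $\E$. In each mode, the solutions of
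\begin{equation}\label{langevin}
dX=-\omega X\,dt+dW
\end{equation}
are $X(t)=Y(t)+e^{-t\omega}X(0)$, where
\begin{equation}\label{Y}
Y(t)=\int_0^te^{-(t-u)\omega}\,dW(u)
=W(t)-\omega\int_0^te^{-(t-u)\omega}W(u)\,du\;.
\end{equation}
Exactly one solution satisfies $X(\beta)=RX(0)$, namely
\begin{equation}\label{X}
X(t)=Y(t)+e^{-t\omega}(R-e^{-\beta\omega})^{-1}Y(\beta)\;,\qquad 0\le t\le\beta\;.
\end{equation}
The inverse exists because $R$ is orthogonal, and
$\kappa=\sup_\alpha\|(R_\alpha-e^{-\beta\omega_\alpha})^{-1}\|$ is finite.

Let $D$ be $d/dt$ on $L^2([0,\beta];\bigoplus_\alpha\R^{d_\alpha})$, defined on
the $H^1$ functions with $h(\beta)=Rh(0)$. It is skew-adjoint. Write
$X(g)=\sum_\alpha\int_0^\beta g_\alpha\cdot X_\alpha\,dt$ for test functions $g$
with $\|g_\alpha\|_{L^2}=O(w_\alpha)$.

\begin{proposition}\label{path}
The process $X$ is centered Gaussian, its paths are almost surely continuous in
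$Q$, and $\sup_t\|X(t)\|$ has finite moments of every order. Its covariance is
\[
\E\,X(g)^2=\big\langle g,(-D^2+\omega^2)^{-1}g\big\rangle\;.
\]
\end{proposition}

\begin{proof}
Being linear in $W$, the process is centered Gaussian. From \eqref{Y} and
\eqref{X},
\begin{equation}\label{bound}
\sup_t|X_\alpha(t)|\le2(1+\kappa)\sup_t|W_\alpha(t)|\;.
\end{equation}
The sum $\sum_\alpha w_\alpha\sup_t|W_\alpha(t)|$ has all moments, by Minkowski's
inequality. This gives the moments of $\sup_t\|X(t)\|$, and also continuity, as
the sum over modes converges uniformly.

The modes are independent, so it suffices to find the covariance of one. Let
$h=(\omega-D)^{-1}g$, and integrate \eqref{langevin} against $h$. The boundary
terms cancel, since $h(\beta)\cdot X(\beta)=Rh(0)\cdot RX(0)=h(0)\cdot X(0)$. Thus
\[
\int_0^\beta h\cdot dW=\int_0^\beta(\omega h-h')\cdot X\,dt=X(g)\;.
\]
The left side has variance
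$\|h\|^2=\langle g,(\omega+D)^{-1}(\omega-D)^{-1}g\rangle$.
\end{proof}

\subsection{The Change of Variables}

Take times $0=t_0<t_1<\dots<t_r=\beta$, with spacings $\delta_l=t_l-t_{l-1}$, and
observables $f_0,\dots,f_r$. Put
\begin{equation}\label{T}
T=f_0\,e^{-\delta_1H}f_1\,e^{-\delta_2H}\cdots f_{r-1}\,e^{-\delta_rH}f_r\;.
\end{equation}
In the notation $f(t)=e^{-tH}fe^{tH}$ of \cite{J}, this is
$(f_0(t_0)\cdots f_r(t_r))_+\,e^{-\beta H}$. Every time-ordered product has this
form, once we merge factors at equal times and insert the observable $1$ as
needed. Define
\begin{equation}\label{Z0}
\fz_0=\prod\nolimits_\alpha\big|\det(R_\alpha-e^{-\beta\omega_\alpha})\big|^{-1}\;.
\end{equation}
Each factor lies between the two numbers $(1\pm e^{-\beta\omega_\alpha})^{-2}$, so
$0<\fz_0<\infty$.

\begin{proposition}\label{free}
If $H=H_0$ and the $f_l$ are bounded, then
\[
\Tr(U^*T)=\fz_0\;\E\prod_{l=0}^rf_l(X(t_l))\;.
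\]
\end{proposition}

\begin{proof}
Suppose first that there are finitely many modes. We may assume $r\ge2$. The
trace of a product of two or more Hilbert-Schmidt operators is the cyclic
integral of their kernels. By \eqref{mehler}, the last factor
$e^{-\delta_rH_0}f_rU^*$ of $TU^*$ acts by integration against
$\rho_{\delta_r}(Rq'-e^{-\delta_r\omega}q)f_r(Rq')\,dq'$. Therefore
\begin{equation}\label{cyclic}
\Tr(U^*T)=\int\prod_{l=0}^rf_l(q_l)\,\prod_{l=1}^r\rho_{\delta_l}(y_l)\;
dq_0\cdots dq_{r-1}\;,
\end{equation}
where $q_0,\dots,q_{r-1}\in Q$, and
\[
q_r=Rq_0\;,\qquad y_l=q_l-e^{-\delta_l\omega}q_{l-1}\;.
\]
Take $y_1,\dots,y_r$ as the variables of integration. Replacing
$q_1,\dots,q_{r-1}$ by $y_1,\dots,y_{r-1}$ is a triangular substitution with
Jacobian $1$. The telescoping sum
\[
y_r+\sum_{l<r}e^{-(\beta-t_l)\omega}y_l=(R-e^{-\beta\omega})\,q_0
\]
then shows that replacing $q_0$ by $y_r$ has Jacobian
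$|\det(R-e^{-\beta\omega})|=\fz_0^{-1}$. Hence the $y_l$ determine the $q_l$, and
\eqref{cyclic} is $\fz_0$ times the mean of $\prod f_l(q_l)$ when the $y_l$ are
independent with densities $\rho_{\delta_l}$. The points $q_l=X(t_l)$ have exactly
this law. Indeed they satisfy $q_r=Rq_0$, and by \eqref{langevin},
\[
y_l=\int_{t_{l-1}}^{t_l}e^{-(t_l-u)\omega}\,dW(u)\;.
\]

For infinitely many modes, let $\pi_N$ set all coordinates after the $N$th to
zero. Let $T_N$ be $T$ with $f_l\circ\pi_N$ in place of $f_l$, and let $P_N$ be
the orthogonal projection onto the functions of the first $N$ modes. It commutes
with $U$, $H_0$, and $f_l\circ\pi_N$, so $\Tr(P_NU^*T_N)$ is the $N$-mode trace
just computed. As $N\to\infty$, we have $P_N\to I$ strongly, and
$f_l\circ\pi_N\to f_l$ boundedly and pointwise on $Q$, hence strongly. Apply (S)
to the trace and dominated convergence to the expectation.
\end{proof}

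\section{The Non-Gaussian Trace}\label{nongaussian}

\begin{theorem}\label{trace}
Let $H=H_0+V$ be as in \S\ref{setting}, and let $f_0,\dots,f_r$ be any
observables. Then $T$ extends to a trace-class operator, and
\begin{equation}\label{FK}
\Tr(U^*T)=\fz_0\;\E\Big[e^{-\int_0^\beta V(X(t))\,dt}\prod_{l=0}^rf_l(X(t_l))\Big]\;.
\end{equation}
In particular, $\Tr(U^*e^{-\beta H})>0$.
\end{theorem}

\begin{proof}
Adding a constant to $V$ multiplies both sides by the same factor, so let
$V\ge0$.

\emph{Bounded observables.} For $0<\epsilon<\delta_r/2$, let $T_\epsilon$ be $T$
with $e^{-(\delta_r-\epsilon)H}e^{-\epsilon H_0}$ in place of $e^{-\delta_rH}$.
Replace each heat kernel of $H$ in $T_\epsilon$ by its $N$th Trotter approximant.
Proposition~\ref{free} evaluates the resulting trace, and the factors containing
$V$ combine into the exponential of a Riemann sum. Let $N\to\infty$. The trace
converges by (S), with $e^{-\epsilon H_0}$ as the fixed factor. The Riemann sums
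are non-negative, and they converge because $V(X(t))$ is continuous. By dominated
convergence,
\[
\Tr(U^*T_\epsilon)=\fz_0\;\E\Big[e^{-\int_0^{\beta-\epsilon}V(X(t))\,dt}
\prod_{l=0}^rf_l(X(t_l))\Big]\;.
\]
Now let $\epsilon\to0$, using (S) with the fixed factor $e^{-\delta_rH/2}$. This
gives \eqref{FK}.

\emph{Unbounded observables.} Given an observable $f$, put
$f^{(N)}=(1+|f|/N)^{-1}f$. The bounded case, applied with $R=I$ and $\beta=2t$,
shows together with Proposition~\ref{path} that
\[
\|f^{(N)}e^{-tH}\|_{\rm HS}^2=\Tr\big(|f^{(N)}|^2e^{-2tH}\big)
\]
is bounded in $N$. By monotone convergence, $fe^{-tH}$ is Hilbert-Schmidt. Since
$(1+|f|/N)^{-1}\to I$ strongly, $f^{(N)}e^{-tH}\to fe^{-tH}$ in Hilbert-Schmidt
norm. Thus $T$ extends to
\[
(f_0e^{-\delta_1H})\cdots(f_{r-2}e^{-\delta_{r-1}H})\,
(f_{r-1}e^{-\delta_rH/2})\,(\overline{f_r}\,e^{-\delta_rH/2})^*\;,
\]
a product of $r+1\ge2$ Hilbert-Schmidt operators. It is the trace-norm limit of
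the same product formed with the $f_l^{(N)}$. The right side of \eqref{FK}
converges as well, its integrand being dominated by a polynomial in
$\sup_t\|X(t)\|$.
\end{proof}

\begin{remark}
Invariance of $V$ played no role in the proof. Suppose that $V\circ R=V$ and that
$H$ has a unique ground state. Then $U^*$ multiplies this state by a phase, equal
to $\lim_{\beta\to\infty}\Tr(U^*e^{-\beta H})/\Tr e^{-\beta H}\ge0$. The phase is
therefore $1$, which is the normalization of $U$ required in \cite{J}.
\end{remark}

\section{Fields on a Torus}\label{fields}

We now specify the modes and deduce Theorem~\ref{main}. For quantum mechanics,
keep only $k=0$.

\subsection{Complex Fields}

Expand the field as
\begin{equation}\label{modes}
\varphi_j(x)=\frac1{\sqrt{2\,|\T^s|}}\sum_kq_{j,k}\,e^{-ikx}\;,\qquad
q_{j,k}\in\C=\R^2\;,
\end{equation}
and take
\[
\omega_{j,k}=\sqrt{k^2+m^2}\;,\qquad R_{j,k}=e^{ik\tau+i\Omega_j\theta}\;,\qquad
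w_{j,k}=(1+|k|)^{-s-1}\;.
\]
Then $L^2(Q,\nu)$ is the Schr\"odinger representation of Fock space \cite{GJ,S},
and $H_0$ and $U$ are the operators of the introduction. Smearing $\varphi$ with a
smooth function gives a bounded linear functional on $Q$. Likewise
$q\mapsto\varphi_\chi$ is bounded from $Q$ to $C(\T^s;\C^n)$. So products of
smeared fields and their conjugates are observables, and so is the interaction $V$
in \eqref{ham}.

Define $\Phi(\cdot,t)$ by substituting $X(t)$ for $q$ in \eqref{modes}, and let
$d\mu$ be its law. This is a Borel probability measure on $C([0,\beta];Q)$, a
space that embeds continuously in the space-time distributions. As
$X(\beta)=RX(0)$, the rule $X(t+\beta)=RX(t)$ extends each path continuously to
all times, and this rule is \eqref{twist}. Multiplication by a complex number $c$
has real determinant $|c|^2$, so \eqref{Z0} equals
$\prod_{j,k}|1-\gamma_j(k)|^{-2}$. Theorem~\ref{trace} with all $f_l=1$ gives the
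partition functions. Dividing \eqref{FK} by this special case gives the
representations. This proves parts a and c.

For part b, identify a smooth function $g$ with its sequence of normalized
Fourier coefficients in $x$. Then
$\sum_j\int\overline{g_j}\,\Phi_j\,dx\,dt=(X(g)+iX(ig))/\sqrt2$. The operator
$C=(-D^2+\omega^2)^{-1}$ commutes with multiplication by $i$. By
Proposition~\ref{path}, $X(g)$ and $X(ig)$ are thus uncorrelated, each with
variance $\langle g,Cg\rangle$. Hence $\E\,\Phi\Phi=0$, and
$\E\,\Phi_j(x,t)\overline{\Phi_{j'}(x',t')}$ is the kernel of $C$. Now
$-D^2+\omega^2$ is $-\partial_t^2-\nabla_x^2+m^2$ with the boundary condition
\eqref{twist}; in component $j$ it has the eigenbasis
\begin{equation}\label{eigen}
e^{-ikx+iEt}\;,\qquad \beta E\in\Omega_j\theta+k\tau+2\pi\Z\;,
\end{equation}
with eigenvalues $E^2+k^2+m^2$. By part a, the pair correlation function is the
complex conjugate of the kernel of $C$. This proves part b.

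\subsection{Real Fields}

Expand each component in the real orthonormal Fourier basis. The constant
function gives a mode with $d_\alpha=1$ and $R_\alpha=1$. Each pair $\pm k\ne0$
gives one mode with $d_\alpha=2$, which translation by $\tau$ rotates through the
angle $k\tau$. So \eqref{Z0} equals $\prod_{j,k}|1-\gamma_j(k)|^{-1}$ with
$\theta=0$. Theorem~\ref{trace} gives parts a and c as before, and
Proposition~\ref{path} is part b.

\begin{remark}
Any orthogonal map of the classical fields that commutes with $\omega$ preserves
the finite-dimensional eigenspaces of $\omega$, and so splits into blocks of
dimension one or two. Hence Theorem~\ref{trace} also gives twist positivity for
the unitary and antiunitary symmetries of \cite{GJT}.
\end{remark}

\subsection{Letting the Mass Tend to Zero}

Assume $e^{i\Omega_j\theta}\ne1$ for all $j$. Then $\kappa$ is bounded uniformly
for $m\ge0$. Indeed $|R_{j,k}-e^{-\beta\omega_{j,k}}|$ is at least
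$1-e^{-\beta|k|}$ if $k\ne0$, and at least the distance from
$e^{i\Omega_j\theta}$ to $[0,1]$ if $k=0$. So \eqref{X} defines a path $X^{(m)}$
for every $m\ge0$, and we use the same $W$ for all masses.

By \eqref{Y} and \eqref{X}, each mode of $X^{(m)}$ converges uniformly in $t$ as
$m\to0$. The bound \eqref{bound} is uniform in $m$, so almost surely
$X^{(m)}\to X^{(0)}$ in $C([0,\beta];Q)$. The same bound and dominated convergence
give
\[
\E\Big[F(X^{(m)})\,e^{-\int_0^\beta V(X^{(m)}(t))dt}\Big]\longrightarrow
\E\Big[F(X^{(0)})\,e^{-\int_0^\beta V(X^{(0)}(t))dt}\Big]
\]
for every continuous $F$ of polynomial growth on $C([0,\beta];Q)$. The limit is
positive for $F=1$. Thus $d\mu^V$ converges weakly, with all its moments.

The logarithms of the factors in \eqref{Z0} are $O(e^{-\beta|k|})$ uniformly in
$m$. So $\fz_0$, and hence $\fz$, has a finite positive limit. Finally, $E^2+k^2$
is bounded away from zero in \eqref{eigen}, since $\Omega_j\theta\notin2\pi\Z$.
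Therefore $C$ converges in norm. This proves part d and completes the proof of
Theorem~\ref{main}. \qed

\begin{remark}
The singular set of \cite{J} contains every twist with
$\Omega_j\theta+k\tau\in2\pi\Z$ for some $j$ and some $k$. Part d excludes only
those for which this happens at $k=0$. That much is necessary, since at such a
twist $C$ has the eigenvalue $m^{-2}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{J} A.~Jaffe, Twist positivity, \emph{Ann. Physics} \textbf{278} (1999),
10--61; arXiv:math-ph/9808011.

\bibitem{GJT} O.~Grandjean, A.~Jaffe, and J.~Tyson, Twist positivity for
Lagrangian symmetries, arXiv:math-ph/0007018.

\bibitem{HK} R.~H{\o}egh-Krohn, Relativistic quantum statistical mechanics in
two-dimensional space-time, \emph{Comm. Math. Phys.} \textbf{38} (1974), 195--224.

\bibitem{KL} A.~Klein and L.~J.~Landau, Periodic Gaussian Osterwalder-Schrader
positive processes and the two-sided Markov property on the circle,
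\emph{Pacific J. Math.} \textbf{94} (1981), 341--367.

\bibitem{Kw} H.~Kwakernaak, Periodic linear differential stochastic processes,
\emph{SIAM J. Control} \textbf{13} (1975), 400--413.

\bibitem{RT} S.~R{\oe}lly and M.~Thieullen, A characterization of reciprocal
processes via an integration by parts formula on the path space,
\emph{Probab. Theory Related Fields} \textbf{123} (2002), 97--120.

\bibitem{No} J.~R.~Norris, Ornstein-Uhlenbeck processes indexed by the circle,
\emph{Ann. Probab.} \textbf{26} (1998), 465--478.

\bibitem{Ni} H.~Nicolai, On a new characterization of scalar supersymmetric
theories, \emph{Phys. Lett. B} \textbf{89} (1980), 341--346.

\bibitem{PS} G.~Parisi and N.~Sourlas, Supersymmetric field theories and
stochastic differential equations, \emph{Nuclear Phys. B} \textbf{206} (1982),
321--332.

\bibitem{CDMV} P.~Cvitanovi\'c, C.~P.~Dettmann, R.~Mainieri, and G.~Vattay, Trace
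formulas for stochastic evolution operators: smooth conjugation method,
arXiv:chao-dyn/9811003.

\bibitem{GJ} J.~Glimm and A.~Jaffe, \emph{Quantum Physics: A Functional Integral
Point of View}, 2nd ed., Springer, 1987.

\bibitem{S} B.~Simon, \emph{The $P(\phi)_2$ Euclidean (Quantum) Field Theory},
Princeton University Press, 1974.

\bibitem{Ka} T.~Kato, Trotter's product formula for an arbitrary pair of
self-adjoint contraction semigroups, in \emph{Topics in Functional Analysis},
Adv. Math. Suppl. Stud. \textbf{3}, Academic Press, 1978, 185--195.

\end{thebibliography}

\end{document}
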